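\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\title{Intrinsically harmonic forms of degrees $n-1$ and $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a closed form on a closed oriented $n$-manifold. We ask when some Riemannian metric makes $\alpha$ harmonic. Volkov settled this in degree $1$ for an arbitrary zero set. We extend his theorem to degree $n-1$, again for an arbitrary zero set. We then treat an intermediate degree. For $n\ge5$, a closed $2$-form which is generic, or whose square vanishes nowhere, is harmonic for some smooth metric if and only if it is not exact.
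\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $M$ is a closed connected oriented manifold of dimension $n\ge2$, and all objects are $C^\infty$. A closed form on $M$ is \emph{intrinsically harmonic} if it is co-closed for at least one Riemannian metric. The problem of recognizing such forms goes back to Calabi. The known answers involve two conditions on a closed $k$-form $\alpha$:
\begin{itemize}
\item[(a)] $\alpha$ is \emph{locally intrinsically harmonic}: it is co-closed for some metric defined near its zero set;
\item[(b)] $\alpha$ is \emph{transitive}: each point where $\alpha\ne0$ lies on a closed embedded $k$-manifold on which $\alpha$ is a volume form.
\end{itemize}
For forms with nondegenerate zeros these conditions are necessary and sufficient when $k=1$ (Calabi \cite{Ca}) and when $k=n-1$ (Honda \cite{Ho}). The assumption on the zeros was later relaxed twice.

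\begin{theorem}[Latschev \cite{La}]
Let $k\in\{1,n-1\}$, and let the zero set of the closed $k$-form $\alpha$ be a Euclidean neighbourhood retract. Then (a) and (b) are necessary for $\alpha$ to be intrinsically harmonic. They are sufficient, provided that for $k=1$ the metric in (a) is real analytic.
\end{theorem}

\begin{theorem}[Volkov \cite{Vo}]\label{volkov}
An arbitrary closed $1$-form on $M$ is intrinsically harmonic if and only if it satisfies (a) and (b).
\end{theorem}

A version for two-valued $1$-forms was recently obtained in \cite{CHY}. Our first result removes the hypothesis on the zero set in the remaining degree of Latschev's theorem.

\begin{theorem}\label{codeg}
Let $k\in\{1,n-1\}$. An arbitrary closed $k$-form on $M$ is intrinsically harmonic if and only if it satisfies (a) and (b).
\end{theorem}

Much less is known in the degrees between. Symplectic forms are intrinsically harmonic, and Honda \cite{Ho2} proved an openness theorem for $2$-forms on $4$-manifolds. For nowhere zero decomposable forms the problem amounts to finding a complementary foliation defined by a closed form \cite{Vo,FM}. Bande \cite[Question 4]{Ba} asks for a characterization of generic intrinsically harmonic $2$-forms, in dimension $4$ and above. Our main result gives one in every dimension above $4$.

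\begin{theorem}\label{two}
Let $n\ge5$ and let $\alpha$ be a nowhere zero closed $2$-form on $M$. Suppose that the zero set of $\alpha\wedge\alpha$ is empty or lies in a closed submanifold of dimension less than $n/2$. Then $\alpha$ is intrinsically harmonic if and only if it is not exact.
\end{theorem}

Subject to this hypothesis the rank of $\alpha$ may vary in any way, and no local harmonicity is assumed. In $\Lambda^2\R^n$ the origin has codimension $\binom n2$ and the forms of rank $2$ have codimension $\binom{n-2}2$. So for $n\ge5$ a closed $2$-form transverse to these two strata has no zeros, and its square vanishes on a surface if $n=5$, on a finite set if $n=6$, and nowhere if $n\ge7$. This transversality is open, and Sard's theorem achieves it by a small exact perturbation. Hence:

\begin{corollary}\label{generic}
Let $n\ge5$. In every nonzero class of $H^2(M;\R)$ the intrinsically harmonic forms contain a $C^\infty$-open and dense set of representatives.
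\end{corollary}

Section \ref{end} shows that the corollary fails for $n=4$, and that Theorem \ref{two} fails for forms of constant rank $2$.

The proof of Theorem \ref{two} borrows several general ideas. Solving first near the skeleton of a triangulation in general position is Thurston's method \cite{Th}. Convex integration is due to Gromov \cite{Gr}, and was applied to closed $2$-forms by McDuff \cite{Mc}. Following fast oscillations by an exact correction goes back to Nash \cite{Na}; see \cite{SZ} for a recent application to divergence-free vector fields.

\section{Preliminaries}

We use four known results.

\begin{proposition}[Yomdin \cite{Yo}]\label{yomdin}
Let $f$ be a smooth function on a compact ball and let $\delta>0$. As $\varepsilon\to0$, the critical values of $f$ can be covered by $O(\varepsilon^{-\delta})$ intervals of length $\varepsilon$.
\end{proposition}

\begin{proposition}[Nash--Moser theorem, {\cite[III.1.1.3]{Ha}}]\label{nm}
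A smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space is open if its derivative has a smooth tame family of right inverses.
\end{proposition}

Let $\mathcal T$ be a vector bundle. A \emph{principal subspace} of $J^1\mathcal T$ consists of the jets at a point with a given value and a given derivative along a hyperplane. An open set $\mathcal R\subset J^1\mathcal T$ is \emph{ample} if every component of its intersection with a principal subspace has that subspace as its convex hull.

\begin{proposition}[Gromov {\cite[\S2.4]{Gr}}, see also {\cite[Ch.~18]{EM}}]\label{ci}
Let $\mathcal R$ be open and ample. A section of $\mathcal R$ which is holonomic near a closed set is homotopic to a holonomic one through sections of $\mathcal R$, the homotopy being constant near that set.
\end{proposition}

\begin{proposition}[Thurston's jiggling {\cite[\S5]{Th}}, see also \cite{FPT}]\label{jig}
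Let $D_i$ be finitely many $2$-plane fields, each defined near a compact set $K_i\subset M$. There are arbitrarily fine smooth triangulations of $M$ such that $D_i\cap T_q\Delta=0$ whenever $\Delta$ is a simplex of dimension at most $n-2$ and $q\in\Delta\cap K_i$.
\end{proposition}

This is usually stated for globally defined fields, so we recall why that plays no role. Embed $M$ in Euclidean space. Crystalline subdivision gives inscribed polyhedra of mesh $h\to0$, with heights of simplices comparable to $h$ and boundedly many simplices at each vertex. They project to triangulations of $M$, even after the vertices are moved along $M$ by $ch$, for a small fixed $c$. Move the vertices one at a time. Keep each at distance $c'h$ from the affine spaces spanned by a plane $D_i$ present there and an already fixed simplex of dimension at most $n-3$ in its link. A volume count allows this with $c'>0$ independent of $h$. The resulting transversality is uniform, whereas $TM$ and the $D_i$ vary by $O(h)$ over a simplex.

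\medskip
The rest of this section prepares the proof of Theorem \ref{two}. Let $n\ge5$ and let $\alpha$ be a closed $2$-form. Fix a volume form $\mu$. Contraction with $\mu$ identifies multivector fields with forms, and $d$ becomes, up to sign, the operator $\dv$. In coordinates where $\mu$ is standard, $\dv=\sum\iota_{dx_i}\partial_i$. Since $d\alpha=0$, every trivector field $\tau$ satisfies
\begin{equation}\label{trace}
\alpha(\dv\tau)=\dv(\iota_\alpha\tau).
\end{equation}
For a subspace $H\subset T_pM$ put $\Lambda^2_0H=\{\sigma\in\Lambda^2H:\alpha(\sigma)=0\}$.

We write $2$-tensors as matrices. For $A\in\Sym^2TM$ define the bivector
$$\pi(A)=A\alpha A.$$
A metric $g$ with volume form $f\mu$ gives a positive definite $A=f^{1/2}g^{-1}$, and $\alpha$ is co-closed for $g$ exactly when
\begin{equation}\label{main}
\dv\pi(A)=0.
\end{equation}
Multiplying $g$ by $c$ multiplies $A$ by $c^{n/4-1}$. As $n\neq4$, every positive definite $A$ comes from a metric. So our task is to solve \eqref{main} with $A$ positive definite. From $\pi(a\otimes a+b\otimes b)=\alpha(a,b)\,a\wedge b$ we get the following fact:
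\begin{equation}\label{span}
\begin{gathered}
\text{if }\alpha|_F\ne0\text{ and }\mathcal U\subset\Sym^2F\text{ is open and nonempty,}\\
\text{then }\pi(\mathcal U)\text{ spans }\Lambda^2F.
\end{gathered}
\end{equation}

To a bivector $\rho$ attach the endomorphism $N_\rho=\rho\alpha^\top$. It satisfies $\tr N_\rho=2\alpha(\rho)$ and $\alpha(w,N_\rho w)=0$. If $\rho=\pi(A)$ with $A$ positive definite, then $N_\rho=\alpha\alpha^\top$ in a frame where $A=1$. In that case $N_\rho$ is diagonalizable, its kernel is $\ker\alpha$, and its other eigenvalues are positive and of even multiplicity.

A \emph{gauge transformation} is a bundle automorphism $Q$ of $TM$ preserving $\alpha$. It acts on contravariant $2$-tensors by $Q\cdot\rho=Q\rho Q^\top$. This action conjugates $N_\rho$, and $\pi(Q\cdot A)=Q\cdot\pi(A)$. For symmetric $B$ the map $Q_B=\exp(B\alpha^\top)$ is a gauge transformation, with infinitesimal action
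$$L_\rho B=BN_\rho^\top-N_\rho B.$$
For $B=t\,w\otimes w$ direct multiplication gives
\begin{equation}\label{line}
Q_B\cdot\rho=\rho+t\,w\wedge N_\rho w .
\end{equation}

\begin{defn}
A splitting for $\rho$ is a decomposition $T_pM=E\oplus F$ into $N_\rho$-invariant subspaces on which $N_\rho$ has disjoint spectra. A split pair consists of vectors $Y\in E$ and $Z\in F$ for some splitting.
\end{defn}

We have $N_\rho^\top\alpha=\alpha N_\rho$ and $N_\rho\rho=\rho N_\rho^\top$. Hence $E$ and $F$ are $\alpha$-orthogonal and $\rho\in\Lambda^2E\oplus\Lambda^2F$. As the spectra are disjoint, $L_\rho$ maps the mixed symmetric tensors $E\odot F$ isomorphically onto $E\wedge F$. Moreover, for $s\in\Lambda^2F$, $s'\in\Lambda^2E$ and a covector $\xi$,
\begin{equation}\label{symbol}
\iota_\xi(Y\wedge s+Z\wedge s')\equiv\xi(Y)s+\xi(Z)s'\pmod{E\wedge F}.
\end{equation}

\begin{lemma}\label{shear}
Let $(Y,Z)$ be a split pair for $\rho=\pi(A)$, with $A$ positive definite. Let $B\in E\odot F$ solve $L_\rho B=Y\wedge Z$. Then $Q_B$ fixes $Y$ and $Z$, and $Q_B\cdot\rho=\rho+Y\wedge Z$.
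\end{lemma}

\begin{proof}
Decompose $Y=\sum y_i$ and $Z=\sum z_j$ into eigenvectors with distinct eigenvalues $\lambda_i$, $\lambda'_j$. Then $B=\sum(\lambda_j'-\lambda_i)^{-1}(y_i\otimes z_j+z_j\otimes y_i)$. These eigenvectors are pairwise $\alpha$-orthogonal, so $Q_{tB}$ fixes them. Thus $\frac d{dt}Q_{tB}\cdot\rho=Y\wedge Z$.
\end{proof}

\begin{defn}
A marking of a positive definite $A$ over an open set is a nowhere zero field $X$ of eigenvectors for the largest eigenvalue $\lambda$ of $N_{\pi(A)}$, where $\lambda$ is required to have multiplicity exactly $2$.
\end{defn}

Given a marking, we let $E$ be the $\lambda$-eigenplane and $F$ the sum of the other eigenspaces. Then $A=A_E+A_F$ and $\pi(A)=\pi(A_E)+\pi(A_F)$. We put $\theta=\iota_X\alpha$, so that $\ker\theta=\R X\oplus F$. We write $\bar A$ for the image of $A_F$ in $\Sym^2(\ker\theta/\R X)$.

\begin{lemma}\label{add}
Let $X$ mark $A$, and let $v$ be a vector field such that $\lambda+\theta(v)$ exceeds the eigenvalues on $F$. Then $\pi(A)+X\wedge v=\pi(A')$, where $X$ marks $A'$ and $\bar A'=\bar A$. The tensor $A'$ is a smooth pointwise function of $A,X,v$, and equals $A$ where $v=0$.
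\end{lemma}

\begin{proof}
Add $X\wedge v_E$ by rescaling $A_E$, and then add $X\wedge v_F$ by Lemma \ref{shear}. Here $B\in X\odot F$, so $Q_B$ moves vectors of $F$ by multiples of $X$.
\end{proof}

A \emph{flow box} for $X$ is an embedded product of a compact interval and a closed disc $D$, with coordinates $(t,y)$ such that $X=\partial_t$. Write $\mu=f\,dt\wedge dy$. For a bivector field $\sigma$ let $\bar\sigma=\sigma-X\wedge\iota_{dt}\sigma$ be its part in the $y$-directions. Let $s=\int f\bar\sigma\,dt$, integrated from the start of the flow box. Then
\begin{equation}\label{ode}
\dv(f^{-1}X\wedge s)=\sigma+X\wedge v,\qquad v=-\iota_{dt}\sigma-f^{-1}\textstyle\sum_i\iota_{dy_i}\partial_{y_i}s .
\end{equation}

\begin{lemma}\label{prop}
Let $a,b$ be linear maps with $a(w)\wedge b(w)=0$ for all $w$. If $b$ has rank at least $2$, then $a$ is a multiple of $b$.
\end{lemma}

\begin{proof}
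Off $\ker b$ write $a(w)=c(w)b(w)$. If $b(w)$ and $b(w')$ are independent, then $c(w)=c(w+w')=c(w')$. So $c$ is constant.
\end{proof}

\section{Proof of Theorem \ref{codeg}}

By Theorem \ref{volkov} we may assume $k=n-1$ and $n\ge3$. Both directions rest on the next lemma, which does not involve harmonicity.

\begin{lemma}\label{exact}
A smooth closed $1$-form $\gamma$ with compact zero set $S$ is exact on a neighbourhood of $S$.
\end{lemma}

\begin{proof}
Cover $S$ by finitely many small geodesically convex balls $B_i$, with primitives $f_i$ of $\gamma$ defined near their closures. Let $\Gamma$ be the intersection graph of the $B_i$, and $\R^r$ its space of $1$-chains. The constants $f_i-f_j$ on the overlaps define a linear functional $c$ on $\R^r$. Fix $\delta>0$ with $r\delta<1$.

Let $J_{ia}$ be the components of the open $\varepsilon$-neighbourhood of $f_i(S\cap B_i)$. By Proposition \ref{yomdin} there are $O(\varepsilon^{-\delta})$ of them, of total length $O(\varepsilon^{1-\delta})$. The open sets $U_{ia}=B_i\cap f_i^{-1}(J_{ia})$ cover $S$, and their intersection graph $\Gamma_\varepsilon$ maps to $\Gamma$. Let $V_\varepsilon\subset\R^r$ be spanned by the images of its cycles. These spaces shrink as $\varepsilon$ decreases. So for all small $\varepsilon$ they equal one space $V$, of dimension $m\le r$.

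Let $z\in\Z^r$ be the image of a simple cycle of $\Gamma_\varepsilon$. Then $|z|=O(\varepsilon^{-\delta})$. Choose a point in each overlap along the cycle. This writes $c(z)$ as a sum with one term for each vertex $U_{ia}$ of the cycle, the term being a difference of two values of $f_i$ on $U_{ia}$. Hence $c(z)=O(\varepsilon^{1-\delta})$.

Choose a basis of $V$ among such vectors $z$. Some maximal minor of this basis is a nonzero integer. By Cramer's rule a fixed $v\in V$ has coordinates $O(\varepsilon^{-(m-1)\delta})$, so $c(v)=O(\varepsilon^{1-m\delta})$. Letting $\varepsilon\to0$ gives $c|_V=0$. For small $\varepsilon$ the cocycle $f_i-f_j$ is therefore a coboundary on $\Gamma_\varepsilon$. After adding constants, the functions $f_i|_{U_{ia}}$ glue to a primitive of $\gamma$.
\end{proof}

Let $S$ be the zero set of $\alpha$. Write $\alpha=\iota_V\mu$ for a volume form $\mu$ and a vector field $V$. A hypersurface carries $\alpha$ as a volume form exactly when it is transverse to $V$.

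We begin with necessity, where only (b) needs proof. If $\alpha$ is harmonic, then for the appropriate sign $\gamma=\pm\star\alpha$ is closed, has zero set $S$, and satisfies $\gamma(V)>0$ off $S$. By Lemma \ref{exact} it is exact on some open $U\supset S$. The kernel of $H^1(M;\R)\to H^1(U;\R)$ is defined over $\mathbb Q$, and has a basis represented by forms vanishing near $S$. Add a small combination of these forms to $\gamma$ to make its class rational, keeping $\gamma(V)>0$ off $S$. A positive multiple of $\gamma$ is then $d\Phi$ for a map $\Phi:M\to\R/\Z$. By Sard's theorem $\Phi(S)$ has measure zero. Given $p\notin S$, a small change of $\Phi$ near $p$ achieves $\Phi(p)\notin\Phi(S)$. The level set through $p$ is then a closed hypersurface transverse to $V$.

For sufficiency we combine Lemma \ref{exact} with Calabi's gluing argument, as in \cite{Ca,Vo}. The metric in (a) gives a closed form $\pm\star\alpha$ near $S$ with zero set $S$. By the lemma it agrees, on an open $U\supset S$, with $df$ for a function $f$ on $M$. Through each $p\notin U$ take a closed hypersurface transverse to $V$. The flow of $V$ gives it a collar disjoint from $S$, with time coordinate $t$. For a bump function $\varphi$, the form $\gamma_p=\varphi(t)\,dt$ is closed, $\gamma_p(V)\ge0$, and $\gamma_p(V)>0$ near $p$. By compactness, for finitely many points $p_j$ and a large constant $C$, the closed form
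$$\gamma=df+C\textstyle\sum_j\gamma_{p_j}$$
is positive on $V$ off $S$ and equals $df$ near $S$.

It remains to find $g$ with $\star_g\gamma=\alpha$. If $g$ has volume form $h\mu$, this equation reads $A\gamma=V$ for $A=hg^{-1}$. Since $n\ne2$, every positive definite $A$ arises from a metric. Positive definite solutions exist near $S$ by construction, and near every other point because $\gamma(V)>0$ there. The condition on $A$ is convex, so a partition of unity finishes the proof. \qed

\section{Proof of Theorem \ref{two}}

Necessity holds because an exact harmonic form on $M$ is zero.

Now assume $[\alpha]\ne0$. We shall modify a positive definite $A$ and a divergence-free bivector field $\rho$ until $\pi(A)=\rho$. At each stage $\pi$ stands for the current $\pi(A)$. The words ``small'' and ``close'' refer to the $C^\infty$ topology unless stated otherwise.

Step 1 constructs a marking outside a set $P$ of codimension $2$. Step 2 solves the equation near $P$ by a gauge transformation, which preserves the marking. Step 3 arranges a nondegeneracy condition at the edge of the region where the equation holds. Steps 4 and 5 solve the equation on the rest of $M$.

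\subsection*{Step 1. The initial tensor}
Let $S$ be the zero set of $\alpha\wedge\alpha$, and $\Sigma\supset S$ the given submanifold. Its codimension is at least $3$ and exceeds its dimension.

For a generic positive definite $A_0$, the endomorphism $N_0=N_{\pi(A_0)}$ is nowhere scalar. Indeed, it can be scalar only if $n=2r$ and $\alpha$ is nondegenerate, and then this is a condition of codimension $r^2-1>n$ on $A_0$. Generically also $\im N_0=A_0(\im\alpha)$ is nowhere contained in $T\Sigma$, since for a nonzero $\eta\in\im\alpha$ the condition $A_0\eta\in T\Sigma$ has codimension greater than $\dim\Sigma$.

The positive function $m=\frac1n\tr N_0$ lies strictly between the extreme eigenvalues of $N_0$. Choose a smooth positive function $\phi$ with $s\phi(s)^2<1$ for $s<1$ and $s\phi(s)^2=1$ for $s\ge1$. Put $A_1=\phi(N_0/m)A_0$. Then $N_1=N_{\pi(A_1)}=\phi(N_0/m)^2N_0$ is nowhere scalar and has the same image as $N_0$. Its top eigenspace is the sum of the eigenspaces of $N_0$ with eigenvalues at least $m$.

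Cover $M$ by the interiors of finitely many small closed balls $K_i$. Near each choose a nowhere zero split pair of vector fields for $\pi(A_1)$, spanning a plane field $D_i$. Choose also a constant $a_i$ which, near $K_i$, lies between $m$ and the top eigenvalue of $N_0$ and is not an eigenvalue. Take a triangulation as in Proposition \ref{jig}, so fine that each simplex lies in some $K_i$ together with its neighbours.

By \emph{pieces} we mean the set $S$ and the simplices of dimension at most $n-2$. Tangent spaces and codimension of $S$ are understood to be those of $\Sigma$. Let $P$ be the union of the pieces. The open set $\Omega=M\setminus P$ is connected, and $\alpha$ has rank at least $4$ on it. For $\pi(A_1)$ the following holds.
\begin{itemize}
\item[$(*)$] At each $q\in P$ some split pair is linearly independent modulo the tangent space of each piece through $q$.
\end{itemize}
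For $q\notin S$ this is the choice of triangulation. For $q\in S$ the only nontrivial splitting is $\im N_1\oplus\ker\alpha$, and neither summand lies in $T_q\Sigma$. So for each piece through $q$ the suitable pairs form a nonempty Zariski open set, and these sets intersect. By compactness, $(*)$ survives $C^0$-small gauge transformations.

Let $E_i$ be the sum of the eigenspaces of $N_0$ with eigenvalues above $a_i$. It is a bundle of rank at least $2$ over $K_i$, contained in the top eigenspace of $N_1$. Where two of these bundles are defined, the one with the smaller $a_i$ contains the other. On each $n$-simplex use a nowhere zero section of one $E_i$, where $K_i$ also contains its neighbours. The open $(n-1)$-simplices have disjoint product neighbourhoods in the complement of the $(n-2)$-skeleton. On each of them the two adjacent sections are homotopic through nowhere zero sections of the larger bundle, and we interpolate between them.

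This gives a nowhere zero field $X$ on $\Omega$ in the top eigenspace of $N_1$. Multiply it by a rapidly decaying positive function, so that it extends smoothly by zero to $M$. Set
$$A=A_1+X\otimes X.$$
In a frame where $A_1=1$, this multiplies $\pi(A_1)$ by $1+|X|^2$ on the plane spanned by $X$ and $\alpha X$, and changes nothing on its orthogonal complement. So $X$ marks $A$ over $\Omega$. Since $A=A_1$ on $P$, property $(*)$ persists.

Finally, $[\alpha]\neq0$, so Poincar\'e duality gives a divergence-free $\rho$ with
\begin{equation}\label{energy}
\int_M\alpha(\rho)\,\mu>\int_M\alpha(\pi)\,\mu .
\end{equation}
Neither side changes when a divergence is added to $\rho$ or a gauge transformation is applied to $A$.

\subsection*{Step 2. Solving near $P$}
Call a closed coordinate cube $C\cong[0,1]^n$ \emph{adapted} to $\pi$ if it carries a smooth splitting and a split pair $(Y,Z)$ all of whose coordinates are positive. The faces $x_i=0$ form its \emph{entrance}, and the faces $x_i=1$ its \emph{exit}.

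\begin{lemma}\label{cube}
Let $C$ be adapted to $\pi$. Let $\pi'$ be close to $\pi$, and let $e$ be a small bivector field on $C$ which is flat on the entrance. Then there are a small symmetric $B$ and a small trivector field $\tau$, both flat on the entrance, such that
$$Q_B\cdot\pi'=\pi'+e+\dv\tau\quad\text{on }C.$$
\end{lemma}

\begin{proof}
Smooth functions on $C$, and those flat on the entrance, form tame spaces. Indeed, Seeley's extension operator, used in each variable in turn, makes them tame direct summands of the functions on a torus. We apply Proposition \ref{nm} near $(\pi,0,0)$ to the differential operator
$$(\pi',B,\tau)\longmapsto(\pi',\,Q_B\cdot\pi'-\pi'-\dv\tau).$$
It suffices to find a right inverse for the derivative in $(B,\tau)$. With $\pi''=Q_B\cdot\pi'$ this derivative is
$$(\dot B,\dot\tau)\longmapsto L_{\pi''}B'-\dv\dot\tau,\qquad B'=\int_0^1Q_{tB}\cdot\dot B\,dt .$$
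For small $B$ the map $\dot B\mapsto B'$ is pointwise invertible.

The spectral projections of $N_{\pi''}$ carry the given splitting, the pair $(Y,Z)$ and fixed frames of the summands to the same data for $\pi''$. These depend smoothly and pointwise on $\pi''$. The term $L_{\pi''}B'$ produces any section of $E\wedge F$ algebraically, so we need only solve modulo $E\wedge F$. Take $\dot\tau=Y\wedge s+Z\wedge s'$ with $s\in\Lambda^2F$ and $s'\in\Lambda^2E$. By \eqref{symbol}, the components $u_j$ of $(s,s')$ must satisfy a square system
$$V_ju_j+\textstyle\sum_l a_{jl}u_l=h_j,\qquad V_j\in\{Y,Z\},$$
where $h$ is flat on the entrance.

Backward trajectories of $Y$ and $Z$ leave $C$ through the entrance in bounded time, and $x_1$ is strictly monotone along both. Integration along them turns the system into a Volterra equation. It has a unique solution vanishing on the entrance. Extending $h$ by zero across the entrance shows that this solution is smooth and flat there. Gronwall's inequality gives $\|u\|_{C^0}\le c\|h\|_{C^0}$. The derivatives of $u$ of order $k$ satisfy a system of the same type, and Gronwall's inequality with interpolation gives
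$$\|u\|_{C^k}\le c_k\bigl(\|h\|_{C^k}+\|(V,a)\|_{C^{k+1}}\|h\|_{C^0}\bigr),$$
uniformly for coefficients in a $C^1$-neighbourhood of the initial ones. So the solution operators form a tame family, which is smooth tame by \cite[II.3.1.1]{Ha}.
\end{proof}

By $(*)$, every $q\in P$ is interior to an adapted cube whose exit misses $P$. To see this, enclose $Y$ and $Z$ in the interior of a simplicial cone in $T_qM$ which meets the tangent spaces of the pieces only in $0$. Any sufficiently thin cone around the sector between $Y$ and $Z$ will do. Take coordinates centred at $q$ whose axes are tangent to its edges. For small $r$ the cube $[0,r]^n$ meets $P$ only in $q$, and we use $[-r',r]^n$ with $0<r'\ll r$.

Cover $P$ by the interiors of finitely many such cubes. Let $W$ be a compact neighbourhood of $P$ which is covered by these interiors and misses the exits. The fields $B$ and $\tau$ of Lemma \ref{cube} can be cut off near the exit, away from $W$, and extended by zero to $M$. Using a partition of unity and treating the cubes in turn, we obtain:
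\begin{itemize}
\item[$(**)$] For every small $e$ there are a gauge transformation $Q$ close to $1$ and a trivector field $\tau$ on $M$ with $Q\cdot\pi=\pi+e+\dv\tau$ near $W$.
\end{itemize}

We now achieve $\pi=\rho$ near $P$ by gauge transformations of $A$ and by adding divergences to $\rho$. We treat $S$ first, and then the simplices in order of increasing dimension. Let $\Delta$ be the next piece, and suppose that $e=\rho-\pi$ vanishes near the earlier ones. Our first aim is to make $e$ flat on $\Delta$, by changes supported in a small neighbourhood of the compact set $\Delta\cap\supp e$. We use Taylor expansions normal to the interior of $\Delta$, or to a neighbourhood of $S$ in $\Sigma$ if $\Delta=S$. Conormal covectors $\xi$ serve as normal variables.

A trivector field vanishing along $\Delta$ can change $e|_\Delta$ by any section of $\sum_\xi\Lambda^2\ker\xi$. In codimension at least $3$ this sum is all of $\Lambda^2TM$, since a nonzero $2$-form has at most two independent linear divisors. In codimension $2$ it is the kernel of $\Lambda^2TM\to\Lambda^2(TM/T\Delta)$. In that case $\Delta$ carries a smooth split pair $(Y,Z)$ independent modulo $T\Delta$, namely the pair from Step 1, moved by the gauge transformations made so far. We first add a suitable multiple of $Y\wedge Z$ to $\pi$ along $\Delta$ by Lemma \ref{shear}. This gauge transformation need not be small. However, it fixes $Y$ and $Z$ and can be supported away from all other pieces, so it preserves $(*)$. In either case we reach $e|_\Delta=0$.

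Suppose the expansion of $e$ starts in degree $k\ge1$. The choice $B=\xi^kB_0$, $\tau=\xi^{k+1}\tau_0$ changes its leading term by
$$\xi^k\bigl((k+1)\iota_\xi\tau_0-L_\pi B_0\bigr).$$
By \eqref{symbol} the bracket is arbitrary when $\xi(Y)\xi(Z)\ne0$. By $(*)$ such $\xi$ are dense in the conormal space, so their $k$-th powers span the homogeneous polynomials of degree $k$. Thus homogeneous $B,\tau$ of degrees $k,k+1$ act on the leading term through a surjective bundle map, and a smooth right inverse removes that term. By induction and Borel's lemma, $e$ becomes flat on $\Delta$. Here $B$ vanishes along $\Delta$, so we can take it $C^0$-small.

Now $e$ is flat on the union $P'$ of $\Delta$ and the earlier pieces. Take cut-off functions $\chi_\delta$ equal to $1$ near $P'$, supported within distance $\delta$ of $P'$, and with $k$-th derivatives $O(\delta^{-k})$. Then $\chi_\delta e\to0$ in $C^\infty$. Applying $(**)$ for the current $\pi$ to $\chi_\delta e$ gives $\pi=\rho$ near $P'$. This completes the induction.

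We transport $X$ by the gauge transformations used. It still marks $A$ over $\Omega$, and $(*)$ and \eqref{energy} still hold. Fix adapted cubes for the present $\pi$, and a neighbourhood $W$ as above, so small that $\pi=\rho$ near $W$. Since $\Omega$ is connected, we may take $G=M\setminus W$ connected.

\subsection*{Step 3. Regularity along $\partial G$}
From now on $E\oplus F$ is the splitting defined by the marking. On $\Omega$ we have $\alpha|_F\ne0$. For $B\in\Sym^2F$ put
$$\dot\pi(B)=B\alpha A_F+A_F\alpha B.$$
Call $(A,X)$ \emph{regular} at $p\in\Omega$ if the Lie derivatives $\mathcal L_X^k\dot\pi(B)$, for $k\ge0$ and local sections $B$, span $\Lambda^2(T_pM/\R X)$. This is Kalman's rank condition from control theory. It is open in $p$, $A$ and $X$, and it depends only on $X$ and $\bar A$.

\begin{lemma}\label{reg}
Let $K\subset\Omega$ be compact. The pair $(A,X)$ can be made regular on $K$ by arbitrarily small changes of $X$ in $E$ and of $A_F$ in $\Sym^2F$, supported in a given neighbourhood of $K$.
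\end{lemma}

\begin{proof}
Choose a section $X'$ of $E$ with $\alpha(X,X')=1$, and consider the markings $X+uX'$. For such a marking the covectors $\theta_k=\mathcal L_X^k\theta=\iota_X\mathcal L_X^{k-1}d\theta$ annihilate the marking and depend on the $k$-jet of $u$. Take flow coordinates centred at $p$, and add $t^{k-1}\ell(y)$ to $u$, with $\ell$ linear. This leaves $\theta_j(p)$ unchanged for $j<k$ and changes $\theta_k(p)$ by $(k-1)!\,d\ell$. So $(\theta_1,\dots,\theta_5)$ depends submersively on the $5$-jet of $u$. Having rank at most $2$ is a condition of codimension $3(n-3)>n$ on these five covectors. By jet transversality we may assume that their rank is at least $3$ near $K$.

Suppose regularity fails at $p$. Then there is a constant $2$-form $\beta\neq0$ in the variables $y$ such that each function $\beta(\dot\pi(B))$ is flat in $t$ at $p$. Since $\beta$ has at most two independent linear divisors, $\beta\wedge\theta$ vanishes to order at most $5$ in $t$. So along the flow line $\beta|_F=t^j\beta_0(t)$, with $j\le5$ and $\beta_0(0)\ne0$.

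By \eqref{span} the quadratic form $\beta_0(0)\circ\pi$ on $\Sym^2F$ is nonzero. Hence for some $B$ the linear form $A_F\mapsto\beta_0(\dot\pi(B))$ is nonzero at $p$. For any $r$, the equations $\partial_t^k\beta(\dot\pi(B))=0$ with $j\le k<j+r$ are then independent linear conditions on the $t$-jet of $A_F$. Take $r>n+\binom{n-1}2$, which exceeds the number of parameters $(p,\beta)$. Let $A_F$ vary in a finite-dimensional affine family realizing all $t$-jets of order $r+5$ near $K$. The members that are not regular on $K$ form a null set.
\end{proof}

We want regularity on $\partial G$ without losing $\pi=\rho$ near $W$. Let $p\in\partial G$. It is interior to one of the adapted cubes $C$. After renumbering coordinates and possibly changing the sign of $X$, we have $dx_1(X)>0$ at $p$. Choose a flow box around $p$ in the interior of $C\cap\Omega$, and a number $c>x_1(p)$ such that $x_1>c$ near the final end of the flow box. Choose a small compact neighbourhood $K_p$ of $p$ in the part of its interior where $x_1<c$.

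Apply Lemma \ref{reg} to $K_p$. This adds a small $\sigma$, supported near $K_p$, to $\pi$. Use \eqref{ode} for the new marking, and cut off $s$ near the final end of the flow box. We get a compactly supported $\tau_0$ with
$$\dv\tau_0=\sigma+X\wedge v+e,$$
where $v$ and $e$ are small, and $e$ is supported in the interior of the adapted cube $C\cap\{x_1\ge c\}$. Add $X\wedge v$ to $\pi$ by Lemma \ref{add}, which preserves regularity. Then add $e$, up to a divergence, by Lemma \ref{cube} on this smaller cube. Its exit misses $W$, and nothing changes near $K_p$. In total $\pi$ has changed near $W$ by the divergence of a global trivector field, and we add that divergence to $\rho$.

This modification is arbitrarily small, and it works with the same $K_p$ for all pairs close to $(A,X)$. Finitely many such modifications, each small enough to keep what was gained before, make $(A,X)$ regular on $\partial G$. Inequality \eqref{energy} survives.

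\subsection*{Step 4. Moving the error into $\Lambda^2_0F$}
All further changes have compact support in $G$. Enlarge $A_E$ on a ball until \eqref{energy} becomes an equality. As $G$ is connected, $\alpha(\pi-\rho)$ is then the divergence of a vector field compactly supported in $G$. Since $\alpha$ has rank at least $4$ there, the map $\eta\mapsto\eta\wedge\alpha$ is injective on covectors, and its dual $\iota_\alpha:\Lambda^3TG\to TG$ is onto. By \eqref{trace} we can therefore add a divergence to $\rho$ so that $\alpha(\rho)=\alpha(\pi)$ pointwise.

Let $\mathcal T=\ker\iota_\alpha\subset\Lambda^3TG$. By \eqref{trace}, the divergence is a bundle map $J^1\mathcal T\to\Lambda^2_0TG$. Let $\mathcal O$ consist of the bivectors $\sigma\in\pi+\Lambda_0^2TG$ for which the characteristic polynomial of $N_\sigma$ is $\varepsilon$-close to that of $N_\pi$. This set is open and gauge invariant.

\begin{lemma}\label{ample}
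The map $\dv:J^1\mathcal T\to\Lambda^2_0TG$ is onto, and the relation $\rho+\dv\tau\in\mathcal O$ is ample.
\end{lemma}

\begin{proof}
A principal subspace for the hyperplane $H=\ker\xi$ maps onto a translate of $\iota_\xi\mathcal T$, and it suffices to check ampleness in that translate. The annihilator of $\iota_\xi\mathcal T$ consists of the $2$-forms $\beta$ with $\xi\wedge\beta=\eta\wedge\alpha$ for some $\eta$.

Suppose first that $\alpha|_H$ has rank $2$. Then $\alpha$ has rank $4$ and $\ker\alpha\subset H$. Every $3$-form on $T_pM/\ker\alpha$ is divisible by $\alpha$, so all $2$-forms on this quotient lie in the annihilator. Hence $\iota_\xi\mathcal T\subset\ker\alpha\wedge T_pM$. Adding such bivectors does not change the spectrum of $N_\sigma$. So the translate lies in $\mathcal O$ or misses it.

Suppose now that $\alpha|_H$ has rank at least $4$. Restricting $\xi\wedge\beta=\eta\wedge\alpha$ to $H$ gives $\eta\in\R\xi$, whence $\iota_\xi\mathcal T=\Lambda^2_0H$. Let $\mathcal C$ be a component of the intersection of $\mathcal O$ with a translate of this space. We must show that a $2$-form $\beta$ which is bounded below on $\mathcal C$ restricts to a multiple of $\alpha$ on $H$.

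The subspace $H'=\{w\in H:N_\sigma w\in H\}$ has codimension at most $1$ in $H$, and is the same for all $\sigma\in\mathcal C$. By \eqref{line}, $\mathcal C$ contains the line $\sigma+\R\,w\wedge N_\sigma w$ for each $w\in H'$. Hence $\beta(w,N_\sigma w)=0$. Since $\mathcal C$ is open in the translate, taking differences gives the same identity for all $\sigma\in\Lambda^2_0H$.

If $\eta=\alpha(w,\cdot)|_H$ is nonzero, these vectors $N_\sigma w=-\iota_\eta\sigma$ fill $\ker\eta$, because $\alpha|_H$ is not decomposable. So $\beta(w,\cdot)\wedge\alpha(w,\cdot)=0$ on $H$ for all $w\in H'$. By Lemma \ref{prop}, for some $c$ the form $(\beta-c\alpha)|_H$ has $H'$ in its kernel. It is therefore zero.

The second case occurs for a dense set of $\xi$. So if $\beta$ annihilates the image of $\dv$, then $\xi\wedge\beta$ and $\xi\wedge\alpha$ are proportional for all $\xi$. Lemma \ref{prop} gives $\beta\in\R\alpha$, which proves surjectivity.
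\end{proof}

Lift $\pi-\rho$ to a compactly supported section of $J^1\mathcal T$ and apply Proposition \ref{ci}. We obtain a smooth homotopy of sections $\rho_s$ of $\mathcal O$, $0\le s\le1$, equal to $\pi$ off a compact subset of $G$, with $\rho_0=\pi$ and $\dv\rho_1=0$.

The gap below $\lambda$ in the spectrum of $N_\pi$ is bounded away from zero on $\overline G$. So for small $\varepsilon$ each $\rho_s$ has a splitting $E_s\oplus F_s$ in which $E_s$ is a plane, with eigenvalue $\lambda_s$ close to $\lambda$. Let $\Pi_s$ be the projection onto $E_s$, and solve $\dot Q_s=[\dot\Pi_s,\Pi_s]Q_s$ with $Q_0=1$. Then $Q_s$ carries $E\oplus F$ to $E_s\oplus F_s$. It is a gauge transformation, because $\Pi_s^\top\alpha=\alpha\Pi_s$. Replace $\rho$, $X$ and $A$ by $\rho_1$, $Q_1X$ and
$$Q_1\cdot(c_1A_E+c_2A_F),\qquad c_1=\sqrt{\frac{\lambda_1}\lambda},\quad c_2=\sqrt{\frac{\alpha(\pi)-\lambda_1}{\alpha(\pi)-\lambda}}.$$
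Both factors are uniformly close to $1$, so we again have a marking. For the new data,
\begin{equation}\label{error}
\rho-\pi\ \text{ is a section of }\Lambda^2_0F\text{ with compact support in }G.
\end{equation}

Regularity holds near $\partial G$, so Lemma \ref{reg} makes $(A,X)$ regular on all of $G$. Multiplying $A_F$ by a function close to $1$ then restores \eqref{error} and does not affect regularity.

\subsection*{Step 5. Removing the error}
The field $X$ now stays fixed. Cover the support of $\rho-\pi$ by the interiors of finitely many flow boxes $C_i\subset G$. A partition of unity gives $\rho-\pi=\sum\sigma_i$, where $\sigma_i$ is a section of $\Lambda^2_0\ker\theta$ supported in the interior of $C_i$.

Say that $A$ \emph{controls} a flow box if, along each of its flow lines, the bivectors $\overline{\dot\pi(B)}$ at interior times span $\Lambda^2\R^{n-1}$. This depends only on $\bar A$. By regularity, $A$ controls every $C_i$. Applying the next lemma to each $\sigma_i$ in turn makes $\pi(A)-\rho$ a divergence, which gives \eqref{main}.

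\begin{lemma}\label{last}
Suppose that $X$ marks $A$ and that $A$ controls all the $C_i$. Let $\sigma$ be a section of $\Lambda^2_0\ker\theta$ supported in the interior of one of them, $C$. Then there is an $A'$ with the same two properties, equal to $A$ outside $C$, such that $\pi(A')-\pi(A)-\sigma$ is a divergence.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma'+X\wedge v_0$ with $\sigma'\in\Lambda^2_0F$ and $v_0\in F$. Choose $\gamma>0$ such that on $C$ the eigenvalues on $F$ are less than $\lambda-\gamma$. Let $\mathcal U_p$ be the open set of positive definite $B\in\Sym^2F_p$ for which all eigenvalues of $N_{\pi(B)}$ are less than $\lambda-\gamma$. Any two sections of $\mathcal U$ over a compact set are homotopic: scale both down and interpolate linearly.

\emph{The convex hull.} Let a $2$-form $\beta$ on $F_p$ be bounded below on $\pi(\mathcal U_p)$. By \eqref{line}, $\beta(w,N_\zeta w)=0$ for all $w\in F_p$ and $\zeta\in\pi(\mathcal U_p)$. By \eqref{span} this extends to all $\zeta\in\Lambda^2F_p$. As in Lemma \ref{ample} we get $\beta(w,\cdot)\wedge\alpha(w,\cdot)=0$ on $F_p$, and Lemma \ref{prop} shows that $\beta$ is a multiple of $\alpha|_F$. Scaling $A_F$ shows that on $\pi(\mathcal U_p)$ the form $\alpha$ takes values on both sides of $\alpha(\pi(A_F))>0$. Hence $\pi(A_F)+2\sigma'$ is interior to the convex hull of $\pi(\mathcal U_p)$.

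Locally it is therefore a convex combination, with smooth weights, of the images of finitely many sections of $\mathcal U$. A partition of unity gives
$$\sigma'=\sum_jw_j\bigl(\pi(B_j)-\pi(A_F)\bigr),\qquad w_j\ge0,\quad\sum_jw_j\le\tfrac12 .$$
The sum is finite, the $w_j$ are smooth and vanish near $\partial C$, and $B_j$ is a section of $\mathcal U$ near $\supp w_j$. Cut off a homotopy from $A_F$ to $B_j$ outside $\supp w_j$. In this way we may assume that $B_j$ is defined on $C$, and is joined to $A_F$ by a homotopy which is constant near $\partial C$ and stationary near its ends.

\emph{The loops.} For small $\delta>0$ define a loop $\Gamma(p,u)\in\mathcal U_p$, $u\in\R/\Z$, as follows. For each $j$ in turn, go from $A_F$ to $B_j$ in time $\delta$, wait for time $w_j(p)$, and return in time $\delta$. Then rest at $A_F$ for the remaining time, which includes $[\frac34,1]$. The map $\Gamma$ is smooth, equals $A_F$ near $\partial C$, and
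$$\int_0^1\pi(\Gamma(p,u))\,du=\pi(A_F)+\sigma'+\delta R(p),$$
where $R$ is smooth and independent of $\delta$.

Since $A$ controls $C$, there is a smooth section $b(p,c)$ of $\Sym^2F$, linear in a parameter $c\in\Lambda^2\R^{n-1}$ and vanishing near both ends of $C$, such that
$$\int f\,\overline{\dot\pi(b(p,c))}\,dt=c$$
along every flow line. Such sections exist locally in $y$, and a partition of unity on $D$ glues them. Let $\varphi$ be a smooth function on $\R/\Z$ with mean $1$ and support in $(\frac34,\frac78)$. For large $\kappa$ put
$$B_{\kappa,c}=\Gamma(p,\kappa t)+\varphi(\kappa t)\,b(p,c),\qquad e_{\kappa,c}=\pi(B_{\kappa,c})-\pi(A_F)-\sigma' .$$
For $c$ in a small ball, independent of $\delta$ and $\kappa$, the section $B_{\kappa,c}$ lies in $\mathcal U$.

\emph{The correction.} Let $I_\kappa(y,c)=\int f\,\bar e_{\kappa,c}\,dt$, taken over the whole flow line. Derivatives in $y$ and $c$ do not act on the phase $\kappa t$. So as $\kappa\to\infty$ the maps $I_\kappa$ converge in $C^\infty$ to
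$$c+q_y(c)+\delta\int f\bar R\,dt,$$
where $q_y$ is homogeneous quadratic and independent of $\delta$. Take $\delta$ small and then $\kappa$ large. By the implicit function theorem the equation $I_\kappa(y,c)=0$ has a unique small solution $c(y)$. It is smooth, it vanishes near $\partial D$, and its $C^1$-norm is as small as we wish.

Substitute $c=c(y)$ and apply \eqref{ode} to $e_{\kappa,c}$. The primitive $s$ has compact support in the interior of $C$, because $I_\kappa=0$. The same averaging, over initial segments of the flow lines, shows that $s$ and $\partial_ys$ are uniformly small. Thus $e_{\kappa,c}+X\wedge v$ is a divergence. Moreover $\theta(v)$ is uniformly small, since $\iota_{dt}e_{\kappa,c}\in F\subset\ker\theta$. We may assume $|\theta(v)|<\gamma$. Lemma \ref{add}, applied to $A_E+B_{\kappa,c}$ and $v+v_0$, gives an $A'$ marked by $X$ with
$$\pi(A')=\pi(A)+\sigma+(e_{\kappa,c}+X\wedge v).$$

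Finally, $\bar A'=\bar A$ outside $C$, and also wherever $\kappa t\in[\frac78,1]$ modulo $1$. These points are $O(1/\kappa)$-dense on every flow line. Control along a flow line is witnessed by finitely many points, and persists when they are moved slightly. By compactness this is uniform over all flow lines of all the $C_i$. So for large $\kappa$ the tensor $A'$ controls every $C_i$.
\end{proof}

Theorem \ref{two} is proved. \qed

\section{Concluding remarks}\label{end}

Two examples show the role of the hypotheses on dimension and rank.

\begin{example}
For any metric on $\mathbb{CP}^2$ the harmonic $2$-forms are self-dual, so their squares are nonnegative. In each cohomology class, the closed forms whose square is negative somewhere make up a nonempty open set. Hence Corollary \ref{generic} is false for $n=4$.
\end{example}

\begin{example}
Latschev's four-dimensional example, recorded in \cite{Vo}, carries over to every $n\ge5$. Let $M$ be the nontrivial linear $S^{n-2}$-bundle over $S^2$, and let $\alpha$ be the pull-back of an area form. It has rank $2$ everywhere, and it is not exact because the bundle has a section. If $\star\alpha$ were closed, its kernel would be a flat connection. The base is simply connected, so $M$ would be $S^2\times S^{n-2}$. But $M$ is not spin. So Theorem \ref{two} needs some hypothesis on the zeros of $\alpha\wedge\alpha$.
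\end{example}

Theorem \ref{two} does not classify all closed $2$-forms. We have not treated forms with zeros, or forms of rank $2$ on a large set, and the generic case in dimension $4$ remains open. For $n\ge5$ one may ask for a relative statement in the spirit of Theorem \ref{codeg}. Suppose that a closed $(n-2)$-form $\psi$ is the Hodge dual of $\alpha$ for some metric near the zero set $S$ of $\alpha\wedge\alpha$, and that $\alpha\wedge\psi>0$ off $S$. Must $\alpha$ be intrinsically harmonic? Our proof does not decide this, because Step 3 needs adapted cubes whose exits miss the region where the equation has already been solved.

\end{document}
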